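\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\oneb}{\overline{1}}
\newcommand{\kb}{\overline{k}}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\phat}{\widehat{\phi}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\conn}{\omega_1{}^1}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Scal}{\operatorname{Scal}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The conformal anomaly]{A short proof of the conformal anomaly formula
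for complete Einstein--K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Seshadri's formula for the conformal anomaly of the
renormalised volume of a strictly pseudoconvex domain in a complex surface.
The volume element is found by exterior differentiation of the K\"ahler form
and of one $(2,0)$-form. No connection or curvature tensor is needed in the
interior, and the Monge--Amp\`ere equation is used only to first order at the
boundary.
\end{abstract}

\maketitle

\section{Introduction}

A conformally compact Einstein manifold has infinite volume.
Henningson--Skenderis~\cite{hs} and Graham~\cite{graham} extracted a finite
number from it by cutting the manifold off along the level sets of a special
defining function and keeping the constant term in the expansion of the
volume. The defining function is determined by a representative of the
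conformal structure at infinity, and the dependence of the constant term on
this representative is called the conformal anomaly. Seshadri~\cite{ses}
carried the construction over to CR geometry and computed the anomaly in
complex dimension two. The purpose of this note is to give a simpler proof of
his theorem.

Let $X$ be a relatively compact domain in a complex surface, with smooth
strictly pseudoconvex boundary $M$. Defining functions are taken to be
negative in $X$, and $d^c:=\frac{i}{2}(\dbar-\partial)$. Fefferman's
approximately Einstein metric $g_+$ is a K\"ahler metric on $X$ near $M$. In
holomorphic coordinates $(z^1,z^2)$ about any point of $M$, its K\"ahler form
$\omega=ig_{j\kb}\,dz^j\wedge d\overline{z}^k$ satisfies
\begin{equation}
\label{eq:fef}
\omega=-dd^c\log(-\rho),\qquad
J(\rho):=\det\begin{pmatrix}\rho&\rho_{\kb}\\ \rho_j&\rho_{j\kb}\end{pmatrix}
=-1+O(\rho^3),
\end{equation}
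for a smooth local defining function $\rho$ (see~\cite{fef76}, and~\cite{hmm}
for the setting of complex manifolds). We extend $g_+$ to a Hermitian metric
on $X$, with volume element $dv_+=\omega^2/8$.

A pseudohermitian structure $\theta$ on $M$ singles out, near $M$, the
\textit{special defining function} $\phi$ with
\begin{equation}
\label{eq:special}
d^c\phi|_{TM}=\theta,\qquad |\partial\log(-\phi)|^2_{g_+}=1.
\end{equation}
The \textit{renormalised volume} $V_\theta$ is defined by the expansion
\begin{equation}
\label{eq:volume}
\Vol(\{\phi<\epsilon\})=c_0\epsilon^{-2}+c_1\epsilon^{-1}
+L\log(-\epsilon)+V_\theta+o(1),\qquad\epsilon\uparrow0.
\end{equation}
The existence of $\phi$ and of this expansion will be established in the
course of proving the following result.

\begin{thm}[{\cite[Theorem 1.1]{ses}}]
\label{thm:main}
Let $X$, $M$ and $g_+$ be as above. Then $L=0$, and for any two
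pseudohermitian structures $\theta$ and $\that=e^{2\Upsilon}\theta$ on $M$,
\begin{equation*}
\begin{split}
V_{\that}-V_\theta=\int_M\Big\{&\frac{1}{96}
\big(\Delta_b\Scal-8\Im A_{11,}{}^{11}\big)\Upsilon
+\frac{1}{16}\Scal\Upsilon_1\Upsilon^1\\
&-\frac14\Big((\Upsilon_1\Upsilon^1)^2+\Im(\Upsilon_1\Upsilon_1A^{11})
+\frac14(\Upsilon_T)^2\\
&\qquad\quad-2\Re(\Upsilon_{11}\Upsilon^1\Upsilon^1)
+\Upsilon_1\Upsilon^1\Delta_b\Upsilon\Big)\Big\}\,\theta\wedge d\theta.
\end{split}
\end{equation*}
The scalar curvature $\Scal$, torsion $A_{11}$, sublaplacian $\Delta_b$,
characteristic vector field $T$ and covariant derivatives are those of
$\theta$.
\end{thm}

The proof in~\cite{ses} uses an apparatus built for all dimensions. It
expresses the Levi-Civita connection and the Ricci form of $g_+$ through the
ambient connection of Graham--Lee~\cite{gl}, derives commutation and Bianchi
identities for the latter, and solves the Einstein equation to second order
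in $\phi$. We need none of these steps. In their place we study the form
$\Pi=\omega+dd^c\log(-\phi)$, which is smooth up to $M$, along the gradient
lines of $\phi$. There are three observations.
\begin{enumerate}
\item Because $\Pi$ is closed, its values at points of $M$ determine all the
singular terms of $dv_+$.
\item Because $\Pi$ has type $(1,1)$, only its pullback to $M$ is needed for
this.
\item That pullback is found by differentiating a single $(2,0)$-form and
comparing the result with Webster's structure equation.
\end{enumerate}
The argument works unchanged if the error $O(\rho^3)$ in (\ref{eq:fef}) is
weakened to $O(\rho^2)$. Its only outside ingredients are the pseudohermitian
structure equations and the method of characteristics.

Several ideas come from earlier work. Marugame~\cite{marugame} used the
closedness of $\Pi$, with Stokes' theorem, to show that $L=0$ in every
dimension, and our first observation is a pointwise form of his argument.
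Biquard--Herzlich~\cite[\S~3]{bh} also handle the Einstein condition by
differentiating a $(2,0)$-form. They expand the complex structure and the
metric to second order in another gauge, and from their expansion
Herzlich~\cite{herzlich} obtained the anomaly for a different cut-off by way
of the Chern--Gauss--Bonnet formula. Further cut-offs, related to the
$Q$-prime curvature, are treated by Hirachi--Marugame--Matsumoto~\cite{hmm}
and Takeuchi~\cite{takeuchi}. The product structure given by gradient lines is
standard (\cite{graham,matsumoto}), as is the reading of closedness conditions
as evolution equations on parallel hypersurfaces (\cite{hitchin,cs}). Finally,
the diagonalising coframe, the construction of $\phi$, and the passage from
the expansion of the metric to the anomaly in \S~\ref{sec:anomaly}
follow~\cite{graham,ses}; we include their proofs. What is new is the route to
that expansion.

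\textit{Layout of the paper.} The structure equations are recalled in
\S~\ref{sec:pseudo}. The three observations above are carried out in
\S~\ref{sec:einstein}. We integrate the volume element in \S~\ref{sec:volume}
and finish the proof of Theorem~\ref{thm:main} in \S~\ref{sec:anomaly}. In
\S~\ref{sec:bergman} the normalisations are checked on the unit ball.

\textit{Notations.} A quantity is $O(\phi^k)$ if it is $\phi^k$ times one that
is smooth up to $M$. For a real function $v$ we put
$|\partial v|^2_{g_+}=g^{j\kb}v_jv_{\kb}$. Our $\omega$ is $i$ times the
K\"ahler form of~\cite{ses}, while norms and volumes are the same as there.

\section{Pseudohermitian geometry}
\label{sec:pseudo}

A \textit{pseudohermitian structure} on $M$ is a contact form $\theta$ obtained
by restricting $d^c$ of a defining function to $TM$. We orient $M$ by
$\theta\wedge d\theta$. The \textit{characteristic vector field} $T$ is given
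by $\theta(T)=1$ and $T\hook d\theta=0$. Let $W_1$ be a local section of the
holomorphic tangent bundle of $M$, and let $\{\theta,\theta^1,\theta^{\oneb}\}$
be dual to $\{T,W_1,W_{\oneb}\}$. We always normalise $W_1$ so that
$$
d\theta=i\theta^1\wedge\theta^{\oneb}.
$$
An upper index $1$ on a tensor is then the same as a lower index $\oneb$. The
pseudohermitian connection form $\conn$ is purely imaginary and satisfies the
\textit{structure equations} (\cite{webster},~\cite[\S~2]{lee88})
\begin{align}
d\theta^1&=\theta^1\wedge\conn+A_{\oneb\oneb}\,\theta\wedge\theta^{\oneb},
\label{eq:str1}\\
d\conn&=\Scal\theta^1\wedge\theta^{\oneb}
+A_{11,}{}^{1}\,\theta^1\wedge\theta
-A_{\oneb\oneb,}{}^{\oneb}\,\theta^{\oneb}\wedge\theta.
\label{eq:str2}
\end{align}
Indices after a comma denote covariant derivatives, and we drop the comma for
functions. The \textit{sublaplacian} is
$\Delta_bv=-(v_{1\oneb}+v_{\oneb1})$.

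Let $\eta$ be a real one-form on $M$ and put $\eta_1=\eta(W_1)$. By
(\ref{eq:str1}) we have
$d(\eta_1\theta^1)\equiv i\eta_{1,}{}^1\,d\theta$ mod $\theta$. Since
$\theta\wedge\eta=2\Re(\theta\wedge\eta_1\theta^1)$, it follows that
\begin{equation}
\label{eq:div}
d(\theta\wedge\eta)=2\Im(\eta_{1,}{}^1)\,\theta\wedge d\theta.
\end{equation}

\section{The Einstein equation}
\label{sec:einstein}

\subsection{Defining function and frame}
To begin with, let $\phi$ be an arbitrary defining function. Put
$\vartheta:=d^c\phi$, so that $\partial\phi=\frac12d\phi+i\vartheta$, and
$$
\Pi:=\omega+dd^c\log(-\phi).
$$
Locally $\Pi=dd^cu$ with $u=\log(\phi/\rho)$. Hence, near $M$, $\Pi$ is a
closed real $(1,1)$-form that is smooth up to the boundary. Its definition can
be rewritten as
$$
\omega=\phi^{-2}\,i\partial\phi\wedge\dbar\phi-\phi^{-1}(d\vartheta-\phi\Pi).
$$
By strict pseudoconvexity, $d\vartheta-\phi\Pi$ is positive on
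$\ker\partial\phi\subset T_{1,0}X$ near $M$. Completing the square gives
\begin{equation}
\label{eq:square}
d\vartheta-\phi\Pi=i\sigma\wedge\sbar+\kappa\,i\partial\phi\wedge\dbar\phi
\end{equation}
for a real function $\kappa$ and a local $(1,0)$ coframe
$\{\partial\phi,\sigma\}$, both smooth up to $M$. Here $\kappa$ is unique and
$\sigma$ is unique up to a factor of modulus one.

Let $\{\xi,Z\}$ be the dual $(1,0)$ frame; thus $\xi$ is defined globally near
$M$. Write $\xi=N-\frac i2T$ with $N$ and $T$ real. Then
$\{N,T,Z,\overline Z\}$ is dual to $\{d\phi,\vartheta,\sigma,\sbar\}$. Pulling
(\ref{eq:square}) back to $M$ shows that $T|_M$ is the characteristic vector
field of $\vartheta|_{TM}$, and that we may take $W_1=Z|_M$ and
$\theta^1=\sigma|_{TM}$ in \S~\ref{sec:pseudo}.

\begin{lem}
\label{lem:special}
The defining function $\phat=e^{2f}\phi$ satisfies
$|\partial\log(-\phat)|^2_{g_+}=1$ if and only if
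\begin{equation}
\label{eq:eikonal}
Nf+\phi|\xi f|^2=(1-\kappa\phi)|Zf|^2-\kappa/4.
\end{equation}
In particular, for each $\theta$ the problem (\ref{eq:special}) has a unique
smooth solution near $M$.
\end{lem}

\begin{proof}
In the coframe $\{\partial\phi,\sigma\}$ the metric is diagonal, with entries
$(1-\kappa\phi)\phi^{-2}$ and $-\phi^{-1}$. Therefore
$$
|\partial\log(-\phat)|^2_{g_+}
=\frac{|1+2\phi\,\xi f|^2}{1-\kappa\phi}-4\phi|Zf|^2,
$$
and equating this to $1$ gives (\ref{eq:eikonal}). On $M$ that equation
expresses $Nf$ through tangential derivatives of $f$, so it is
noncharacteristic. The first condition in (\ref{eq:special}) prescribes
$f|_M$, and the method of characteristics applies.
\end{proof}

From now on $\phi$ is the special defining function of $\theta$. Then $f=0$
solves (\ref{eq:eikonal}), so $\kappa=0$. With $\mu:=i\sigma\wedge\sbar$ we
have
\begin{equation}
\label{eq:normal}
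\omega=\phi^{-2}\,d\phi\wedge\vartheta-\phi^{-1}\mu,\qquad
d\vartheta=\mu+\phi\Pi.
\end{equation}

\subsection{The K\"ahler condition}
The flow of $N$ identifies a one-sided neighbourhood of $M$ with
$M\times(-\delta,0]$, in such a way that $\phi$ is the second coordinate and
$N=\partial/\partial\phi$. Forms annihilated by contraction with $N$, such as
$\vartheta$, $\sigma$ and $\mu$, become $\phi$-dependent forms on $M$.
Likewise $T$ and $Z$ become $\phi$-dependent vector fields on $M$. A prime
will denote $\partial/\partial\phi$ and $d_M$ the exterior derivative at fixed
$\phi$. Decompose
$$
\Pi=\alpha+d\phi\wedge\beta,\qquad N\hook\alpha=0,\quad\beta(N)=0,
$$
and let $\alpha_0$, $\beta_0$ be the forms on $M$ obtained by setting $\phi=0$.

\begin{prop}
\label{prop:kahler}
We have $\vartheta'=\phi\beta$, $\mu'=-\alpha$ and $\alpha'=d_M\beta$.
Moreover,
\begin{equation}
\label{eq:dv}
dv_+=-\frac{d\phi}{4\phi^3}\wedge\Big(\theta\wedge d\theta
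-\phi\,\theta\wedge\alpha_0+\frac{\phi^2}{2}\,d(\theta\wedge\beta_0)
+O(\phi^3)\Big).
\end{equation}
\end{prop}

\begin{proof}
The three identities are the $d\phi$-components of $d\vartheta=\mu+\phi\Pi$,
of its exterior derivative $0=d\mu+d\phi\wedge\Pi$, and of $d\Pi=0$. They give
$$
\vartheta=\theta+\tfrac12\phi^2\beta_0+O(\phi^3),\qquad
\mu=d\theta-\phi\alpha_0-\tfrac12\phi^2d\beta_0+O(\phi^3).
$$
Substitute these into
$dv_+=-\frac14\phi^{-3}d\phi\wedge\vartheta\wedge\mu$ and use
$\beta_0\wedge d\theta-\theta\wedge d\beta_0=d(\theta\wedge\beta_0)$.
\end{proof}

\subsection{The Monge--Amp\`ere equation}
In the coordinates of (\ref{eq:fef}) write
$\partial\phi\wedge\sigma=\lambda\,dz^1\wedge dz^2$. We fix the remaining
freedom in $\sigma$ by requiring $\lambda>0$. The next proposition is the only
place where the condition on $J(\rho)$ enters.

\begin{prop}
\label{prop:einstein}
The coefficients in (\ref{eq:dv}) are
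\begin{equation}
\label{eq:coeffs}
\begin{split}
\theta\wedge\alpha_0&=-\tfrac14\Scal\,\theta\wedge d\theta,\\
d(\theta\wedge\beta_0)&=\tfrac1{24}\big(\Delta_b\Scal-8\Im A_{11,}{}^{11}\big)
\,\theta\wedge d\theta.
\end{split}
\end{equation}
Furthermore, for a function $p$ with $\Re p=\frac18\Scal$,
\begin{equation}
\label{eq:Z}
Z'|_M=-pW_1-\tfrac i2A_{11}W_{\oneb}.
\end{equation}
\end{prop}

\begin{proof}
The determinant of $(g_{j\kb})$ equals $-\phi^{-3}\lambda^2$ by
(\ref{eq:normal}), and $\rho^{-3}J(\rho)$ by the formula for $\omega$ in
(\ref{eq:fef}). Hence $\log\lambda=\frac32u+O(\phi^2)$, where
$u=\log(\phi/\rho)$ as before. The forms $du$ and $-2i\,d^cu$ have the same
$(0,1)$ part, so at points of $M$
\begin{equation}
\label{eq:key}
d(\partial\phi\wedge\sigma)=d\log\lambda\wedge\partial\phi\wedge\sigma
=-3i\,d^cu\wedge\partial\phi\wedge\sigma.
\end{equation}
At such points write
$$
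d^cu=\gamma+c\,d\phi,\qquad
\sigma'\equiv p\,\theta^1+q\,\theta^{\oneb}\mod\theta.
$$
Here $c$ is real and $\gamma$ is the pullback of $d^cu$ to $M$, so that
$\gamma$ is real and $d\gamma=\alpha_0$. Now
$\partial\phi\wedge\sigma=\frac12d\phi\wedge\sigma+i\vartheta\wedge\sigma$ and
$\vartheta'|_M=0$. The $d\phi$-component of (\ref{eq:key}) is therefore
$$
-\tfrac12d\theta^1+i\theta\wedge\sigma'
=\tfrac{3i}2\gamma\wedge\theta^1+3c\,\theta\wedge\theta^1,
$$
that is,
$$
d\theta^1=\theta^1\wedge\big(3i\gamma+(6c-2ip)\theta\big)
+2iq\,\theta\wedge\theta^{\oneb}.
$$
Comparison with (\ref{eq:str1}) gives $2iq=A_{\oneb\oneb}$ and
$\conn-3i\gamma\equiv(6c-2ip)\theta$ mod $\theta^1$. The form $\conn-3i\gamma$
is purely imaginary and has no $\theta^{\oneb}$ component, so it has no
$\theta^1$ component either. Taking imaginary parts,
\begin{equation}
\label{eq:gamma}
3\gamma=-i\conn+2(\Re p)\,\theta.
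\end{equation}

We can now compute $\alpha_0$ mod $\theta$ in two ways. From (\ref{eq:gamma})
and (\ref{eq:str2}) we get $3\alpha_0\equiv(2\Re p-\Scal)\,d\theta$, whereas
Proposition~\ref{prop:kahler} gives
$\alpha_0=-\mu'|_M\equiv-2(\Re p)\,d\theta$. Thus $\Re p=\frac18\Scal$.
Differentiating the relations $\vartheta(Z)=0$, $\sigma(Z)=1$, $\sbar(Z)=0$ in
$\phi$ yields $Z'|_M=-pW_1-\overline q\,W_{\oneb}$, which is (\ref{eq:Z}).

With $\Re p$ known, the full exterior derivative of (\ref{eq:gamma}) reads
$$
\alpha_0=-\tfrac14\Scal\,d\theta
+\tfrac1{12}\big(B_1\theta^1+B_{\oneb}\theta^{\oneb}\big)\wedge\theta,
\qquad B_1:=\Scal_1-4iA_{11,}{}^1.
$$
This proves the first formula in (\ref{eq:coeffs}). Since $\Pi$ has type
$(1,1)$, the form $\xi\hook\Pi$ annihilates $Z$. On $M$ this says that
$$
\beta_0(W_1)=\tfrac i2(T\hook\alpha_0)(W_1)=-\tfrac i{24}B_1.
$$
By (\ref{eq:div}),
$d(\theta\wedge\beta_0)=-\frac1{12}\Re(B_{1,}{}^1)\,\theta\wedge d\theta$. The
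second formula follows because
$\Re B_{1,}{}^1=-\frac12\Delta_b\Scal+4\Im A_{11,}{}^{11}$.
\end{proof}

\section{Volume renormalisation}
\label{sec:volume}

Let $s\colon M\to(-\delta,0)$ be a smooth function, and denote by $\{\phi<s\}$
the part of $X$ enclosed by its graph. The remainder in (\ref{eq:dv})
contributes a form that is smooth up to $M$. Integrating in $\phi$ and using
the first formula in (\ref{eq:coeffs}), we obtain
\begin{equation}
\label{eq:graph}
\begin{split}
\Vol(\{\phi<s\})={}&C+\int_M\Big(\frac1{8s^2}+\frac{\Scal}{16s}\Big)
\theta\wedge d\theta\\
&-\frac18\int_M\log(-s)\,d(\theta\wedge\beta_0)+o(1)
\end{split}
\end{equation}
as $\max|s|\to0$, with a constant $C$ that does not depend on $s$. If $s$ is
the constant $\epsilon$, the last integral vanishes by Stokes' theorem. This
proves (\ref{eq:volume}), with
$$
L=0,\qquad V_\theta=C.
$$

\begin{rem}
The coefficient of $\phi^{-1}$ in (\ref{eq:dv}) is half of the one
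in~\cite[\S~5]{ses}. There is no conflict, since this coefficient depends on
the product structure near $M$. In~\cite{ses} the transverse direction is
chosen orthogonal to $\ker\partial\phi$ with respect to $\partial\dbar\phi$,
and here it is orthogonal with respect to $g_+$.
\end{rem}

\section{The conformal anomaly (proof of Theorem~\ref{thm:main})}
\label{sec:anomaly}

Let $\phat=e^{2f}\phi$ be the special defining function of $\that$, so that
$f|_M=\Upsilon$. Put $a:=f'|_M$ and $b:=f''|_M$. For small $\epsilon<0$ we have
$\{\phat<\epsilon\}=\{\phi<s\}$, where $s=s(x)$ solves
$e^{2f(x,s)}s=\epsilon$ for $x\in M$. In terms of $t:=e^{-2\Upsilon}\epsilon$
this equation is $t=s\exp(2as+bs^2+O(s^3))$. Hence
$$
t^{-1}=s^{-1}-2a+o(1),\qquad t^{-2}=s^{-2}-4as^{-1}+8a^2-2b+o(1),
$$
and so, uniformly on $M$,
\begin{gather*}
s^{-1}=t^{-1}+2a+o(1),\qquad s^{-2}=t^{-2}+4at^{-1}+2b+o(1),\\
\log(-s)=\log(-\epsilon)-2\Upsilon+o(1).
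\end{gather*}
We substitute into (\ref{eq:graph}) and take the constant term in $\epsilon$:
\begin{equation}
\label{eq:anomaly}
V_{\that}-V_\theta=\int_M\Big(\frac b4+\frac a8\Scal\Big)\theta\wedge d\theta
+\frac14\int_M\Upsilon\,d(\theta\wedge\beta_0).
\end{equation}

It remains to find $a$ and $b$. As $\kappa=0$, equation (\ref{eq:eikonal}) is
$$
f'+\phi\big((f')^2+\tfrac14(Tf)^2\big)=|Zf|^2.
$$
Setting $\phi=0$ gives $a=\Upsilon_1\Upsilon^1$. Differentiating once in $\phi$
and then setting $\phi=0$ gives
$$
b=-(\Upsilon_1\Upsilon^1)^2-\tfrac14(\Upsilon_T)^2
+2\Re(\Upsilon^1\,W_1a)+2\Re(\Upsilon^1\,Z'\Upsilon).
$$
By the Leibniz rule and by (\ref{eq:Z}), respectively, the last two terms are
\begin{align*}
2\Re(\Upsilon^1\,W_1a)&=2\Re(\Upsilon_{11}\Upsilon^1\Upsilon^1)
-\Upsilon_1\Upsilon^1\Delta_b\Upsilon,\\
2\Re(\Upsilon^1\,Z'\Upsilon)&=-\tfrac14\Scal\Upsilon_1\Upsilon^1
-\Im(\Upsilon_1\Upsilon_1A^{11}).
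\end{align*}
Insert $a$, $b$ and the second formula of (\ref{eq:coeffs}) into
(\ref{eq:anomaly}). The term $\Scal\Upsilon_1\Upsilon^1$ receives the
coefficient $\frac18-\frac1{16}=\frac1{16}$, and each of the other terms
appears exactly as in Theorem~\ref{thm:main}. This completes the proof.\qed

\section{Example: The unit ball in $\C^2$}
\label{sec:bergman}

Let $R=|z|$ and $\rho=R^2-1$. The form $\theta=d^c\log R^2$ is the pullback,
under radial projection, of the standard pseudohermitian structure of the
sphere. For this structure $\Scal=2$, $A_{11}=0$ and
$\int_M\theta\wedge d\theta=4\pi^2$. As in~\cite[\S~7]{ses}, take
$\phi=4(R-1)/(R+1)$. Then
$$
\omega=d\Big(\frac{R^2}{1-R^2}\,\theta\Big)
=d\Big(-\frac1\phi\Big(1+\frac\phi4\Big)^2\theta\Big),
\qquad\vartheta=\Big(1-\frac{\phi^2}{16}\Big)\theta.
$$
So (\ref{eq:normal}) holds with $\mu=(1+\phi/4)^2d\theta$, and $\phi$ is
special. We read off $\alpha_0=-\frac12d\theta$ and $\beta_0=-\frac18\theta$,
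in accordance with (\ref{eq:coeffs}). By Stokes' theorem,
$$
\Vol(\{\phi<\epsilon\})=\frac{\pi^2}{2\epsilon^2}\Big(1+\frac\epsilon4\Big)^4.
$$
The constant term is $V_\theta=3\pi^2/16$, the value found in~\cite{ses}.

\end{document}
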